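# A SHORT PROOF OF THE HOPF LEMMA FOR LOCALLY INTEGRABLE POTENTIALS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Orsina and Ponce proved that, for $V\in L^1_{\rm loc}(\Omega)$, the part of $\partial\Omega$ where the Hopf lemma holds is the same, up to a negligible set, for all nontrivial nonnegative supersolutions $u\in W^{1,1}_0(\Omega)$ of $-\Delta+V$ with $Vu\in L^1(\Omega)$. It has full measure when $V$ is a Hopf potential. We give a short proof of both results by applying Kato's inequality to $w-ku$, where $w$ is a comparison function, and letting $k$ tend to infinity. The choice $w=1$ gives the strong maximum principle needed in the argument. We use no capacities and solve no boundary value problem for $-\Delta+V$.

## 1. INTRODUCTION AND MAIN RESULTS

Throughout the paper, $\Omega$ is a bounded connected open subset of $\mathbb R^N$, $N\ge1$, with smooth boundary, outward unit normal $n$ and surface measure $\sigma$. According to the classical Hopf lemma [7, Lemma 3.4], a positive superharmonic function in $C^2(\overline\Omega)$ that vanishes on $\partial\Omega$ has a negative normal derivative. An example is the solution $\theta\in C^\infty(\overline\Omega)$ of

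$$
\begin{cases}-\Delta\theta=1&\text{in }\Omega,\\ \theta=0&\text{on }\partial\Omega,\end{cases}\tag{1.1}
$$

which is positive in $\Omega$.

We are concerned with the same property for $-\Delta+V$, where $V\in L^1_{\rm loc}(\Omega)$. We call $u\in L^1_{\rm loc}(\Omega)$ a *supersolution* if $Vu\in L^1_{\rm loc}(\Omega)$ and $-\Delta u+Vu\ge0$. All differential inequalities are understood in the sense of distributions in $\Omega$.

Since supersolutions need not be smooth, their normal derivative is defined in two stages. Let

$$
\mathcal X:=\{w\in W^{1,1}_0(\Omega):\ \Delta w\text{ is a finite measure in }\Omega\}.
$$

By a theorem of Brezis and Ponce [5, Theorem 1.2], to each $w\in\mathcal X$ there corresponds a unique function $\partial w/\partial n\in L^1(\partial\Omega)$ for which Green's formula holds:

$$
\int_{\partial\Omega}\psi\,\frac{\partial w}{\partial n}\,\mathrm d\sigma=\int_\Omega\psi\,\Delta w-\int_\Omega w\,\Delta\psi\quad\text{for every }\psi\in C^\infty(\overline\Omega).\tag{1.2}
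$$

For a general nonnegative $u\in W^{1,1}_0(\Omega)$, Orsina and Ponce [9] set

$$
\mathcal G_u:=\{w\in\mathcal X:\ w\le u\text{ a.e. in }\Omega\},\qquad \frac{\partial u}{\partial n}:=\operatorname*{ess\,inf}_{w\in\mathcal G_u}\frac{\partial w}{\partial n}.\tag{1.3}
$$

In other words, $\partial u/\partial n$ is the largest Borel function, up to negligible sets, that lies almost everywhere below $\partial w/\partial n$ for each $w\in\mathcal G_u$. As $0\in\mathcal G_u$, it takes its values in $[-\infty,0]$. The two definitions agree when both apply; see the end of Section 2.

A singular potential can destroy the Hopf lemma, as the following variant of an example from [9] shows. For $V=2|\nabla\theta|^2/\theta^2$, both $\theta$ and $\theta^2$ are supersolutions, and the normal derivative of $\theta^2$ vanishes identically. Here $V\theta^2$ is integrable but $V\theta$ is not. The following notion from [9] rules out this behavior.

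**Definition 1.1.** *A function $V\in L^1_{\rm loc}(\Omega)$ is called a* Hopf potential *if some nonnegative $\zeta_0\in W^{1,1}_0(\Omega)$ satisfies $V\zeta_0\in L^1(\Omega)$ and $\partial\zeta_0/\partial n<0$ almost everywhere on $\partial\Omega$.*

The main results of [9] are the next two theorems.

**Theorem 1** (Orsina–Ponce). *Suppose that $V$ is a Hopf potential. Then every nonnegative supersolution $u\in W^{1,1}_0(\Omega)$ of $-\Delta+V$ with $Vu\in L^1(\Omega)$ and $\int_\Omega u>0$ satisfies*

$$
\frac{\partial u}{\partial n}<0\quad\text{almost everywhere on }\partial\Omega.
$$

**Theorem 2** (Orsina–Ponce). *Suppose that $V\in L^1_{\rm loc}(\Omega)$ and that $u_1,u_2\in W^{1,1}_0(\Omega)$ are nonnegative supersolutions of $-\Delta+V$, with $Vu_i\in L^1(\Omega)$ and $\int_\Omega u_i>0$ for $i=1,2$. Then the sets $\{\partial u_1/\partial n<0\}$ and $\{\partial u_2/\partial n<0\}$ differ by a set of surface measure zero.*

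We prove them together in the following form, which corresponds to assertion (6.4) of [9] and does not require $Vu\in L^1(\Omega)$.

**Theorem 3.** *Suppose that $V\in L^1_{\rm loc}(\Omega)$ and that $u\in W^{1,1}_0(\Omega)$ is a nonnegative supersolution of $-\Delta+V$ with $\int_\Omega u>0$. Then, for every nonnegative $\zeta\in W^{1,1}_0(\Omega)$ such that $V^+\zeta\in L^1(\Omega)$,*

$$
\frac{\partial u}{\partial n}<0\quad\text{almost everywhere on }\Big\{\frac{\partial\zeta}{\partial n}<0\Big\}.
$$

The proof in [9] develops a duality theory for the Dirichlet problem for $-\Delta+V$ with bounded boundary data, in which the test functions solve equations with diffuse measure data. It also uses a nonlinear comparison principle, the strong maximum principle of Ancona [1] and Trudinger [13], and Ancona's formula [2] for the normal derivative of a positive part.

Ponce and Wilmet [12] later gave a second proof of Theorem 1, in the case where $V\ge0$ and $-\Delta u+Vu$ is a finite measure. They represent $\partial u/\partial n$ by means of the duality solutions with Dirac boundary data constructed in [11]. The positivity of the resulting integral is then deduced from the comparison principle of [9] and from the results of [10] on the universal zero-set of $-\Delta+V$.

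Our approach works directly with definition (1.3). In outline, take $V\ge0$ and $w\in\mathcal G_\zeta$, and assume for the moment that $\Delta w\in L^1(\Omega)$. On the set $\{w>ku\}$ the term $kVu$ is bounded by $V\zeta$, whatever the value of $k$. Kato's inequality then yields

$$
\int_{\partial\Omega}\Big|\frac{\partial (w-ku)^+}{\partial n}\Big|\,\mathrm d\sigma\le\int_{\{w>ku\}}\big(|\Delta w|+V\zeta\big),\tag{1.4}
$$

and the right-hand side tends to zero because $u>0$ almost everywhere. Hence the normal derivatives of $\min\{w,ku\}$ converge to that of $w$. Since $\frac1k\min\{w,ku\}\in\mathcal G_u$, we get $\partial u/\partial n<0$ almost everywhere on $\{\partial w/\partial n<0\}$. When $\Delta w$ is a measure, a cutoff makes its singular part arbitrarily small, which is why no capacity is needed.

The tools are classical. Estimate (1.4) is a boundary version of the $L^1$ contraction estimate of Brezis and Strauss [6]. Kato's inequality is also applied to a difference with a scaling parameter in the proof of [9, Proposition 4.1], there to compare two auxiliary solutions. What we believe to be new is the use of $(w-ku)^+$ and of the cutoff to dispense with auxiliary solutions altogether. Apart from textbook facts, the only result we quote is the existence of the function in (1.2), which is already needed to state the theorems.

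Section 2 contains the form of Kato's inequality behind (1.4). The strong maximum principle is proved in Section 3, and the three theorems in Section 4.

## 2. KATO'S INEQUALITY AND THE NORMAL DERIVATIVE

The potential plays no role in this section. We prove a one-sided variant of Kato's inequality up to the boundary of Brezis and Ponce [5]:

**Proposition 2.1.** *Let $z\in W^{1,1}_0(\Omega)$ satisfy $-\Delta z\le f+\nu$, where $f\in L^1_{\rm loc}(\Omega)$ is nonnegative and $\nu$ is a finite nonnegative measure in $\Omega$. If $f$ is integrable on $\{z>0\}$, then $z^+\in\mathcal X$, $\partial z^+/\partial n\le0$ almost everywhere on $\partial\Omega$, and*

$$
\int_{\partial\Omega}\Big|\frac{\partial z^+}{\partial n}\Big|\,\mathrm d\sigma\le\int_{\{z>0\}}f+\nu(\Omega).
$$

Fix a smooth convex function $\Phi:\mathbb R\to\mathbb R$ with $\Phi=0$ on $(-\infty,1]$ and $\Phi'=1$ on $[2,\infty)$, and set $\Phi_j(t):=\Phi(jt)/j$. Then $0\le\Phi_j(t)\le t^+$ and $0\le\Phi_j'\le1$. As $j\to\infty$, we have $\Phi_j(t)\to t^+$ and $\Phi_j'(t)\to\chi_{(0,\infty)}(t)$ for every $t\in\mathbb R$.

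We first recall the interior inequality of Kato [8], with its usual proof; see [4] for sharper versions involving measures.

**Lemma 2.2.** *Let $z,f\in L^1_{\rm loc}(\Omega)$ and let $\nu$ be a finite nonnegative measure in $\Omega$. If $-\Delta z\le f+\nu$, then*

$$
-\Delta z^+\le\chi_{\{z>0\}}f+\nu .
$$

*Proof of Lemma 2.2.* Denote by $z_\delta$, $f_\delta$, $\nu_\delta$ the convolutions with a standard mollifier. On any open set $\omega\Subset\Omega$ and for small $\delta$, the convexity of $\Phi_j$ gives

$$
-\Delta\Phi_j(z_\delta)\le-\Phi_j'(z_\delta)\,\Delta z_\delta\le\Phi_j'(z_\delta)f_\delta+\nu_\delta .
$$

Since $\Phi_j'$ is bounded and continuous, letting $\delta\to0$ we obtain $-\Delta\Phi_j(z)\le\Phi_j'(z)f+\nu$. The conclusion follows by dominated convergence as $j\to\infty$. $\square$

*Proof of Proposition 2.1.* By Lemma 2.2 we have $-\Delta z^+\le\mu$, where $\mu:=\chi_{\{z>0\}}f+\nu$ is a finite nonnegative measure. We claim that this inequality still holds in $\mathbb R^N$ after extending $z^+$ and $\mu$ by zero, that is,

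$$
\lambda[\psi]:=\int_\Omega\psi\,\mathrm d\mu+\int_\Omega z^+\Delta\psi\ge0\quad\text{for every nonnegative }\psi\in C^\infty(\mathbb R^N).\tag{2.1}
$$

Adding a small constant to $\psi$, it suffices to consider $\psi>0$. With $\theta$ as in (1.1), let $h:=\psi\,\mathrm e^{-m\theta}$, where $m>0$ is so large that

$$
\Delta h=h\,\big(m+\Delta\log\psi+|\nabla\log h|^2\big)\ge0\quad\text{in }\Omega .
$$

The function $\eta:=\psi-h$ vanishes on $\partial\Omega$ and satisfies $0<\eta\le\psi$ in $\Omega$. Hence $\Phi_j(\eta)$ is a nonnegative element of $C_c^\infty(\Omega)$, and

$$
\int_\Omega\Phi_j'(\eta)\,\nabla z^+\cdot\nabla\eta\le\int_\Omega\Phi_j(\eta)\,\mathrm d\mu\le\int_\Omega\psi\,\mathrm d\mu .
$$

Let $j\to\infty$. Since $\Delta h\ge0$ and $z^+\in W^{1,1}_0(\Omega)$, we get

$$
-\int_\Omega z^+\Delta\psi\le-\int_\Omega z^+\Delta\eta=\int_\Omega\nabla z^+\cdot\nabla\eta\le\int_\Omega\psi\,\mathrm d\mu ,
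$$

which is (2.1).

Being a nonnegative distribution supported in $\overline\Omega$, $\lambda$ is a nonnegative measure, with total mass $\lambda[1]=\mu(\Omega)$. In $\Omega$ we have $\Delta z^+=\lambda-\mu$, so $z^+\in\mathcal X$. By (1.2), the restriction of $\lambda$ to $\partial\Omega$ is $-(\partial z^+/\partial n)\,\sigma$. Therefore $\partial z^+/\partial n\le0$ almost everywhere, and its $L^1$ norm is $\lambda(\partial\Omega)\le\mu(\Omega)$. $\square$

In particular, if $u\in\mathcal X$ is nonnegative and $w\in\mathcal G_u$, we may take $z=u-w$, $f=0$ and $\nu=|\Delta z|$. The derivatives given by (1.2) thus satisfy $\partial u/\partial n\le\partial w/\partial n$, so the infimum in (1.3) is attained at $w=u$ and the two definitions agree.

## 3. THE STRONG MAXIMUM PRINCIPLE

The next statement is due to Ancona [1] and Trudinger [13]. Brezis and Ponce [3] prove it by combining a truncation of $u$ with a logarithmic estimate. We use only the truncation, at a level that tends to zero.

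**Proposition 3.1.** *Let $V\in L^1_{\rm loc}(\Omega)$ be nonnegative. A nonnegative supersolution $u$ of $-\Delta+V$ is either zero almost everywhere or positive almost everywhere in $\Omega$.*

*Proof.* For $k\ge1$ we have $-\Delta(1-ku)\le kVu$. By Lemma 2.2,

$$
-\Delta(1-ku)^+\le\chi_{\{ku<1\}}\,kVu\le\chi_{\{0<u<1/k\}}\,V .
$$

As $k\to\infty$, the right-hand side tends to $0$ and $(1-ku)^+$ tends to $\chi_Z$ in $L^1_{\rm loc}(\Omega)$, where $Z:=\{u=0\}$. Hence $-\Delta\chi_Z\le0$.

Let $D$ be the set of points of $\Omega$ at which $Z$ has density one. By the Lebesgue density theorem, $D$ and $Z$ differ by a negligible set. Take $x\in D$ and $r<\operatorname{dist}(x,\partial\Omega)$. The mollifications of $\chi_Z$ are subharmonic and their values at $x$ tend to $1$, so the mean value inequality gives $|Z\cap B_r(x)|\ge|B_r(x)|$. Thus $D$ contains the whole ball of center $x$ and radius $\operatorname{dist}(x,\partial\Omega)$. It follows that $D$ is open and relatively closed in $\Omega$. By connectedness, $D=\Omega$ or $D=\emptyset$. $\square$

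## 4. PROOFS OF THE MAIN RESULTS

*Proof of Theorem 3.* As $Vu\le V^+u$, we may replace $V$ by $V^+$ and assume that $V\ge0$. Let $A:=\{\partial u/\partial n=0\}$. We have to show that $\partial\zeta/\partial n\ge0$ almost everywhere on $A$. By (1.3), it suffices to prove that each $w\in\mathcal G_\zeta$ satisfies

$$
\frac{\partial w}{\partial n}\ge0\quad\text{almost everywhere on }A.\tag{4.1}
$$

Fix such a function $w$, and let $\epsilon>0$.

*Step* 1. We make the singular part of $\Delta w$ small.

Since $\Delta w$ is a finite measure, there exists $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$ such that $\nu:=(1-\varphi)|\Delta w|$ satisfies $\nu(\Omega)\le\epsilon$. Let $v:=(1-\varphi)w$. Then $v\le\zeta$ and, by the Leibniz rule, $v\in\mathcal X$ and

$$
-\Delta v\le g+\nu,\qquad\text{where } g:=|2\nabla\varphi\cdot\nabla w+w\,\Delta\varphi|\in L^1(\Omega).
$$

As $w-v$ has compact support in $\Omega$, formula (1.2) gives $\partial v/\partial n=\partial w/\partial n$.

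*Step* 2. We compare $v$ with large multiples of $u$.

For $k\ge1$, the function $z_k:=v-ku\in W^{1,1}_0(\Omega)$ satisfies

$$
-\Delta z_k\le(g+kVu)+\nu .
$$

On $\{z_k>0\}$ we have $ku<v\le\zeta$, whence $g+kVu\le g+V\zeta\in L^1(\Omega)$. By Proposition 2.1, $z_k^+\in\mathcal X$ and

$$
\int_{\partial\Omega}\Big|\frac{\partial z_k^+}{\partial n}\Big|\,\mathrm d\sigma\le\int_{\{ku<\zeta\}}(g+V\zeta)+\epsilon.\tag{4.2}
$$

Since $v-z_k^+=\min\{v,ku\}\le ku$, the function $(v-z_k^+)/k$ belongs to $\mathcal G_u$. By (1.3), its normal derivative is nonnegative almost everywhere on $A$, that is,

$$
\frac{\partial w}{\partial n}=\frac{\partial v}{\partial n}\ge\frac{\partial z_k^+}{\partial n}\quad\text{almost everywhere on }A.
$$

Writing $t^-=\max\{-t,0\}$, we deduce from (4.2) that

$$
\int_A\Big(\frac{\partial w}{\partial n}\Big)^-\mathrm d\sigma\le\int_{\{ku<\zeta\}}(g+V\zeta)+\epsilon .
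$$

By Proposition 3.1, $u>0$ almost everywhere in $\Omega$. The integral on the right therefore tends to zero as $k\to\infty$, by dominated convergence. Since the left-hand side depends neither on $k$ nor on $\epsilon$, it vanishes. This proves (4.1). $\square$

*Proof of Theorem 1.* Apply Theorem 3 with $\zeta=\zeta_0$, the function given by Definition 1.1. $\square$

*Proof of Theorem 2.* Apply Theorem 3 with $(u,\zeta)=(u_1,u_2)$, and then with $(u,\zeta)=(u_2,u_1)$. $\square$
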